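# Covariant and canonical symplectic forms with corners and general boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margalef-Bentabol and Villaseñor proved that the covariant and canonical symplectic forms agree on a spacetime with smooth boundary, provided that the boundary variation of the action splits in a special way. We remove that hypothesis and allow corners of any codimension. We also allow imposed nonlinear boundary conditions of any order, including conditions with time derivatives. The equivalence holds for every local action when the boundary conditions are *localizable*. For a smooth boundary we prove that this condition is also necessary. Finally, we settle a conjecture of Harlow and Wu on the existence of their corner term.

## 1. Known results and what is new

Consider an action $\int_M L+\int_\Gamma\ell$, where $M=\mathbb R\times\Sigma$ and $\Gamma=\partial M$. Write $\delta L=\mathrm{EL}\cdot\delta\phi+d\theta$.

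Barnich, Henneaux and Schomblond [3] proved the equivalence of the covariant and canonical formalisms for first-order theories without boundary. The most general equivalence theorem I know is due to Margalef-Bentabol and Villaseñor [1], building on [2]. It covers Lagrangians of any order when $\Gamma$ is smooth. It assumes a splitting
$$\theta|_\Gamma+\delta\ell=b_I\,\delta\phi^I+dC,\tag{1}$$
and uses a similar splitting of the instantaneous Lagrangian. Assumption (1) already fails for $L=\frac12(\dot\phi^2-(\Delta\phi)^2)$ with $\ell=0$, whose boundary term contains a normal derivative of $\delta\phi$. Corners and imposed differential boundary conditions are not treated in [1].

Harlow and Wu [4] impose boundary conditions and assume that there is a local $C$ with
$$\theta|_\Gamma+\delta\ell=dC.\tag{2}$$
This makes the action stationary up to local terms on the initial and final slices. They "believe (but have not shown)" that (2) is also necessary for this [4, eq. (2.20)].

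Among recent works, Ali and Stettinger [8] compare the symplectic form of [7] with the covariant one, taking (2) as given. Borsboom [9] constructs the Legendre transform of first-order theories with Dirichlet or zero-velocity boundary conditions.

To my knowledge, the following results are new.

* **Theorem 1.** For every local action, with any corners and any localizable boundary conditions, the covariant form exists, is unique, and equals the canonical form. Its corollary contains the theorem of [1].
* **Theorem 2.** For a smooth boundary, localizability is necessary for the covariant construction to work for every action.
* **Theorem 3.** The Harlow–Wu conjecture is true on shell if stationarity holds for an open set of slices. It is false if stationarity holds only for the slices of one foliation, even for Maxwell theory in a ball.

Several ingredients have precedents. Lemma 1 extends to corners the relative first-variation formula of [5, 6], and the operator $\mathbf d$ extends the relative differential of [2]. Multiplying a variation by a function is Noether's device. Cutting off in time is familiar from [7] and from Willems's notion of controllability.

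## 2. Setting and statements

### Geometry

Let $\Sigma$ be a compact oriented manifold with corners whose closed faces are embedded. The faces of $M=\mathbb R\times\Sigma$ are the sets $F=\mathbb R\times f$, where $f$ is a face of $\Sigma$, possibly $\Sigma$ itself. Orient each $f$ and give $F$ the product orientation. If $G$ has codimension one in $F$, let $[F:G]=\pm1$ be its sign in Stokes' theorem. Otherwise put $[F:G]=0$.

For a family $\alpha=(\alpha_F)$ of top-degree forms, put
$$\int\alpha=\sum_F\int_F\alpha_F,\qquad I_t(\alpha)=\sum_f\int_{\{t\}\times f}\iota_{\partial_t}\alpha_F .$$
For a family $\Theta=(\Theta_F)$ with $\deg\Theta_F=\dim F-1$, and for $\tau\in C^\infty(\Sigma)$, put
$$(\mathbf d\Theta)_G=d\Theta_G-\sum_F[F:G]\,\Theta_F|_G,\qquad \Theta[\tau]=\sum_f\int_{\operatorname{graph}(\tau|_f)}\Theta_F .$$
Stokes' theorem on each face gives
$$\int_{\tau_0\le t\le\tau_1}\mathbf d\Theta=\Theta[\tau_1]-\Theta[\tau_0],\qquad \frac d{dt}\Theta[t]=I_t(\mathbf d\Theta).\tag{3}$$

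### Fields and constraints

Let $E\to M$ be a vector bundle pulled back from $\Sigma$. Fields are smooth sections with values in an open set $U\subset E$.

A *local expression* on $F$ is a smooth function of a point of $F$ and of a finite jet of its arguments at that point. Derivatives transverse to $F$ are allowed. An *action* is any family $\mathbf L=(L_F)$ of local top-degree forms.

*Constraints* are any family $B=(B_F)$ of local expressions with values in vector bundles. They may be absent, and they may include bulk constraints. No regularity is assumed. With $B'_\phi$ denoting the linearization at $\phi$, put
$$\mathcal C=\{\phi:B(\phi)=0\},\qquad V_\phi=\ker B'_\phi .$$
A *solution* is a field $\phi\in\mathcal C$ such that $\int\delta\mathbf L(\phi;v)=0$ for all compactly supported $v\in V_\phi$. Supports may meet $\partial M$. Let $\mathcal S$ be the set of solutions.

Differential forms on $\mathcal S$ are evaluated on smooth finite-parameter families of solutions, so $\mathcal S$ need not be a manifold.

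### The covariant form

A *covariant potential* on a set $\mathcal S_0\subset\mathcal C$ is a local family $\Theta(\phi;v)$, linear in $v$, such that
$$\delta\mathbf L(\phi;v)=\mathbf d\Theta(\phi;v)\qquad(\phi\in\mathcal S_0,\ v\in V_\phi).$$
Unless stated otherwise, $\mathcal S_0=\mathcal S$. By (3), the one-forms $\Theta[\tau]$ on $\mathcal S$ differ by exact forms. Hence $\Omega_{\rm cov}=\delta\Theta[\tau]$ does not depend on $\tau$.

For a smooth boundary, the pair $(\theta,C)$ from (1) or (2) is a covariant potential. It gives the usual form $\delta\big(\int_\Sigma\theta-\int_{\partial\Sigma}C\big)$ of [1, 4].

### The canonical form

Let $\mathcal V$ be the space of smooth sections over $\Sigma$, and let $\mathcal V'$ be its continuous dual. Put $q^j=\partial_t^j\phi(t,\cdot)$. The instantaneous Lagrangian is $\mathcal L(t,q^0,\dots,q^K)=I_t(\mathbf L)$. The phase space $\mathcal V^N\times(\mathcal V')^N$ carries the form
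$$\Omega_{\rm can}=\delta\sum_{j<N}\langle p_j,\delta q^j\rangle .$$

A *canonical lift* of $\phi\in\mathcal C$ is a curve $p(t)\in(\mathcal V')^N$, for some $N$, such that
$$\frac d{dt}\sum_{j<N}\langle p_j(t),\partial_t^jv(t)\rangle=I_t\big(\delta\mathbf L(\phi;v)\big)\qquad(v\in V_\phi).\tag{4}$$
This is Tulczyjew's form of Hamilton's equations, which also makes sense for singular Lagrangians. For $N=K=1$ and no constraints, it says $p=\partial\mathcal L/\partial\dot q$ and $\dot p=\partial\mathcal L/\partial q$.

To connect (4) with the standard constructions, define the Ostrogradsky momenta and the Euler–Lagrange covector:
$$p_j^{O}=\sum_{k>j}\Big(-\frac d{dt}\Big)^{k-j-1}\frac{\partial\mathcal L}{\partial q^k},\qquad \mathcal E=\sum_k\Big(-\frac d{dt}\Big)^k\frac{\partial\mathcal L}{\partial q^k}.$$
The Leibniz rule gives
$$I_t(\delta\mathbf L)=\langle\mathcal E,v\rangle+\frac d{dt}\sum_j\langle p^O_j,\partial_t^jv\rangle.\tag{5}$$
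Both usual recipes therefore produce lifts.

* If $B$ contains no time derivatives, then $p^O$ is a lift of every solution. Indeed, for $v\in V_\phi$ and $k\in C_c^\infty(\mathbb R)$ we have $kv\in V_\phi$. Hence $\int k\langle\mathcal E,v\rangle\,dt=0$, and so $\langle\mathcal E,v\rangle=0$.
* For any $B$, suppose that $(\phi,\lambda)$ solves the Euler–Lagrange equations of $\mathbf L+\lambda B$. The Ostrogradsky momenta of that Lagrangian form a lift, because $B'_\phi v=0$ on $V_\phi$.

### Results

**Definition.** The constraints are *localizable* if there is an $E$-valued local expression $T_\phi(\chi,v)$ on $M$, bilinear in $\chi\in C^\infty(M)$ and $v$, such that
$$T_\phi(1,v)=v,\qquad T_\phi(\chi,v)\in V_\phi$$
for all $\phi\in\mathcal C$, all $v\in V_\phi$ and all $\chi$.

This condition involves neither the action nor the foliation. Section 4 verifies it for Dirichlet, Neumann, Robin, oblique and Wentzell conditions, among others.

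**Theorem 1.** *Suppose that the constraints are localizable. For every action:*

*(a) A covariant potential exists.*

*(b) Every solution has a canonical lift.*

*(c) For every covariant potential $\Theta$, every solution $\phi$ and every canonical lift $p$ of $\phi$,*
$$\Theta(\phi;v)[t]=\sum_j\langle p_j(t),\partial_t^jv(t)\rangle\qquad(v\in V_\phi).\tag{6}$$

*Thus $\Omega_{\rm cov}$ is the pullback of $\Omega_{\rm can}$ under $\phi\mapsto(q(t),p(t))$, for any smooth choice of lifts. It depends neither on $\Theta$ nor on the lifts. Part (c) also holds without localizability if $B$ contains no time derivatives.*

**Corollary.** *Suppose that there are no constraints. Every action has a local decomposition $\delta\mathbf L=\mathbf e+\mathbf d\Theta$, linear in $v$, in which $\mathbf e$ contains no time derivatives of $v$. For every such decomposition, (6) holds with $p=p^O$ for all fields, on or off shell.*

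The theorem of [1] is the case in which the boundary is smooth and $\mathbf e$ contains no derivatives of $v$ at all.

By the *smooth case* we mean that $\Sigma$ has no corners and that constraints are imposed only on $\Gamma$. We then orient $\Gamma$ as $\partial M$ and write $\ell=L_\Gamma$.

Suppose in addition that $U=E$, that $B$ is linear and that the action is quadratic. Choose $\theta$ bilinear, so that the symplectic current is $\omega(u,u')=\theta(u;u')-\theta(u';u)$. A *corner term* is a bilinear local form $c$ on $\Gamma$ such that
$$\omega(u,u')|_\Gamma=dc(u,u')\qquad(u,u'\in\mathcal S).$$
This asks less than (2), since both arguments are solutions.

**Theorem 2.** *In the smooth case the following are equivalent.*

*(a) The boundary conditions are localizable.*

*(b) Every action for $\phi$ and finitely many additional unconstrained fields has a covariant potential.*

*If $U=E$ and $B$ is linear, they are also equivalent to:*

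*(c) Every quadratic action of this kind has a corner term.*

For the last theorem, a *local slice functional* is a sum $\Psi[\tau]=\sum_f\int_f\psi_f$. Each top-degree form $\psi_f$ is linear in $v$. Its value at $x$ depends smoothly on $x$, on a finite jet of $\tau$ at $x$, and on finite jets of $\phi$ and $v$ at $(\tau(x),x)$. The stationarity requirement of [4, eq. (2.16)] is
$$\int_{\tau_0\le t\le\tau_1}\delta\mathbf L(\phi;v)=\Psi[\tau_1]-\Psi[\tau_0]\qquad(\phi\in\mathcal S_0,\ v\in V_\phi).\tag{7}$$
Terms of the action on the two slices are absorbed into $\Psi$.

**Theorem 3.** *(a) Let the constraints be arbitrary. Suppose that (7) holds for all $\tau_0<\tau_1$ in a $C^\infty$-neighbourhood of the constant functions. Then a covariant potential exists on $\mathcal S_0$. In the smooth case, there is a local $C$ satisfying (2) for all $\phi\in\mathcal S_0$ and $v\in V_\phi$.*

*(b) There are linear boundary conditions without time derivatives for Maxwell theory in a ball with the following properties. Equation (7) holds on $\mathcal S$ for all constant $\tau_0,\tau_1$, and the canonical form is conserved. However, there is no corner term and no covariant potential.*

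## 3. Proof of Theorem 1

**Lemma 1.** *Let $\alpha(\Phi;w)$ be a local family of top-degree forms, linear in a section $w$ of a vector bundle pulled back from $\Sigma$. Here $\Phi$ denotes all other arguments. Then $\alpha=\mathbf e+\mathbf d\Xi$ for local families $\mathbf e$ and $\Xi$, linear in $w$, with the following properties.*

1. *$\mathbf e$ contains no time derivatives of $w$.*
2. *If, for a given $\Phi$, $\int\alpha(\Phi;w)=0$ for all compactly supported $w$, then $\mathbf e(\Phi;\cdot)=0$.*
3. *If $\alpha$ is linear in another argument, so is $\Xi$. If $\alpha_M=0$, then $\Xi_M=0$.*

*Proof.* Take a finite partition of unity $(\rho_a)$ on $\Sigma$, subordinate to corner charts that trivialize the bundle. Then $\alpha(\Phi;w)=\sum_a\alpha(\Phi;\rho_aw)$, and each summand inherits the hypothesis of property 2. So we may assume that the coefficients of $\alpha$ vanish outside $\mathbb R$ times a compact subset of one chart. The construction below preserves this support.

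In the chart, each face $G$ has tangential coordinates $y$, which include $t$, and transverse coordinates $z$. Treat the faces in order of decreasing dimension. Once $\Xi_F$ is known for the larger faces, write
$$\alpha_G+\sum_F[F:G]\,\Xi_F|_G=\sum_{J,\kappa}a^{J\kappa}\,\partial_y^J\partial_z^\kappa w\;dy .$$
By the Leibniz rule, the right side equals $\mathbf e_G+d\Xi_G$, where
$$\mathbf e_G=\sum_\kappa e_G^\kappa\,\partial_z^\kappa w\;dy,\qquad e_G^\kappa=\sum_J(-\partial_y)^Ja^{J\kappa},$$
and $\Xi_G$ is bilinear in the derivatives of the $a^{J\kappa}$ and of $w$. This gives the decomposition and properties 1 and 3.

Under the hypothesis of property 2, equation (3) gives $\int\mathbf e(\Phi;w)=0$ for all compactly supported $w$. Suppose inductively that $\mathbf e_F(\Phi;\cdot)=0$ whenever $\dim F>\dim G$. Take $w=z^\kappa u(y)\zeta(z)$, where $u$ has compact support in the interior of $G$ and $\zeta$ is a cutoff equal to $1$ near $0$. The support of $w$ meets only $G$ and faces containing $G$. Therefore $\kappa!\int_Ge_G^\kappa u\,dy=0$. Since $u$ is arbitrary, $e^\kappa_G=0$. ∎

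*Proof of Theorem 1.* (a) Apply Lemma 1 with test section $\chi$ and parameters $\Phi=(\phi,v)$ to
$$\alpha(\phi,v;\chi)=\delta\mathbf L\big(\phi;T_\phi(\chi,v)\big).$$
Let $\phi\in\mathcal S$ and $v\in V_\phi$. If $\chi$ has compact support, then $T_\phi(\chi,v)$ is a compactly supported element of $V_\phi$, so $\int\alpha=0$. By property 2, $\alpha(\phi,v;\chi)=\mathbf d\Xi(\phi,v;\chi)$ for every $\chi$. Taking $\chi=1$ shows that $\Theta(\phi;v)=\Xi(\phi,v;1)$ is a covariant potential.

(b) Collect the terms of $\Theta(\phi;v)[t]$ according to the number of time derivatives on $v$. This writes it as $\sum_{j<N}\langle p_j(t),\partial_t^jv(t)\rangle$ with $p_j(t)\in\mathcal V'$. By (3), this $p$ satisfies (4).

(c) Now let $\Theta$ and $p$ be arbitrary, and let $D_t(v)$ be the difference of the two sides of (6). By (3) and (4), $D_t(v)$ is independent of $t$ for each $v\in V_\phi$. It is linear in $v$ and depends only on $v$ near the slice at time $t$.

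Fix $t_0$. Choose $\chi=\chi(t)$ equal to $1$ near $t_0$ and to $0$ near $t_0+1$. The variation $v'=T_\phi(\chi,v)$ lies in $V_\phi$. By locality, it equals $v$ near time $t_0$ and vanishes near time $t_0+1$. Hence
$$D_{t_0}(v)=D_{t_0}(v')=D_{t_0+1}(v')=0 .$$
If $B$ contains no time derivatives, the same argument works with $v'=\chi v$.

Finally, tangent vectors to families of solutions lie in $V_\phi$. So (6) is an equality of one-forms on every such family. Its exterior derivative is the asserted equality of two-forms. ∎

*Proof of the Corollary.* Lemma 1, applied to $\delta\mathbf L(\phi;v)$ with $w=v$, gives the decomposition. For any such decomposition, $I_t(\mathbf e)=\langle\varepsilon(t),v(t)\rangle$ for a curve $\varepsilon$ in $\mathcal V'$.

Take $v=k(t)w$ with $k\in C_c^\infty(\mathbb R)$ and $w\in\mathcal V$. Integrating in time and using (3) and (5) gives $\int k\langle\varepsilon-\mathcal E,w\rangle\,dt=0$. Thus $\varepsilon=\mathcal E$. It follows that $D_t(v)$, formed with $p^O$, is independent of $t$ for all $\phi$ and $v$. The cutoff argument shows that it vanishes. ∎

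## 4. Smooth boundaries and examples

**Lemma 2.** *In the smooth case, suppose that a covariant potential exists on $\mathcal S_0$. Then, for any choice of $\theta$, there is a local $C$, linear in $v$, satisfying (2) for $\phi\in\mathcal S_0$ and $v\in V_\phi$. If moreover $\mathcal S_0=\mathcal S$, $U=E$, $B$ is linear and the action is quadratic, then a corner term exists.*

*Proof.* Let $\phi\in\mathcal S_0$. Every $w$ with compact support in the interior of $M$ lies in $V_\phi$. Hence $\mathrm{EL}(\phi)=0$, and $\eta=\theta-\Theta_M$ satisfies $d\eta(\phi;w)=0$ for such $w$. The map $w\mapsto d\eta(\phi;w)$ is a differential operator with continuous coefficients, so it vanishes for all $w$.

By Stokes' theorem, $\int_\Gamma\eta(\phi;w)=0$ for all compactly supported $w$. Lemma 1, applied to the family $(0,\eta|_\Gamma)$, gives a local $Y$ with $\eta|_\Gamma=dY$ for $\phi\in\mathcal S_0$. Since $\delta\ell=d\Theta_\Gamma-\Theta_M|_\Gamma$ on $V_\phi$, we may take $C=\Theta_\Gamma+Y$.

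In the linear case, put $\phi=\epsilon u$ and $v=u'$ in (2). Differentiate at $\epsilon=0$ and antisymmetrize in $u,u'$. The term $\delta\ell(u;u')$ is symmetric and drops out, leaving $\omega|_\Gamma=dc$. ∎

In the smooth case, choose a collar of $\partial\Sigma$ with coordinate $r\in[0,1)$. On it, identify $E$ with the pullback of its restriction to the boundary. Let $m$ be at least the order of $B$, and put
$$\gamma v=(v,\partial_rv,\dots,\partial_r^mv)|_\Gamma .$$
Then $B'_\phi=P_\phi\gamma$, where $P_\phi$ is a differential operator on $\Gamma$ whose coefficients are local in $\phi$.

**Lemma 3.** *Suppose that a bilinear local expression $\hat T_\phi(\chi,v)$ on $\Gamma$ satisfies $\hat T_\phi(1,v)=\gamma v$ and $P_\phi\hat T_\phi(\chi,v)=0$ for all $\phi\in\mathcal C$, $v\in V_\phi$ and $\chi$. Then the boundary conditions are localizable.*

*Proof.* We first construct a bilinear local expression $T^0$ on $M$ with $\gamma T^0=\hat T$. Start with $T^0=0$, and suppose that the components of index less than $j$ already agree. The error $\hat T_j-\partial_r^jT^0|_\Gamma$ is a bilinear local expression on $\Gamma$. Extend its coefficients smoothly to obtain a bilinear local expression $X$ on $M$, supported in the collar. Adding $r^jX/j!$ to $T^0$ corrects component $j$ and preserves the earlier ones. After $m+1$ steps, $\gamma T^0=\hat T$.

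Now put
$$T_\phi(\chi,v)=T^0_\phi(\chi,v)+\chi\,\big(v-T^0_\phi(1,v)\big).$$
Clearly $T_\phi(1,v)=v$. For $v\in V_\phi$, the bracket is annihilated by $\gamma$, and so is its product with $\chi$. Hence $\gamma T_\phi(\chi,v)=\hat T_\phi(\chi,v)\in\ker P_\phi$. ∎

The following constraints are localizable.

**1. Constraints without derivatives, with any corners.** Take $T=\chi v$. This covers Dirichlet conditions on any faces, and sigma models defined by pointwise constraints. The same $T$ works when a whole finite jet is prescribed along some faces.

**2. Neumann and Robin conditions on a cube $[0,1]^d$.** With $h(x)=\sin(2\pi x)/2\pi$, put
$$\tilde\chi=\prod_i\big(1-h(x_i)\partial_i\big)\chi,\qquad T=\tilde\chi\, v .$$
Since $h=0$ and $h'=1$ at both endpoints, $\partial_i\tilde\chi=0$ on the faces $x_i=0$ and $x_i=1$.

**3. Conditions with a differential generalized inverse.** In the smooth case, suppose that $P_\phi R_\phi P_\phi=P_\phi$ for $\phi\in\mathcal C$, where $R_\phi$ is a differential operator with local coefficients. Then Lemma 3 applies to $\hat T=(1-R_\phi P_\phi)\gamma(\chi v)$.

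This includes every condition that equates $\partial_r^m\phi$ to a local expression with fewer than $m$ normal derivatives. In that case $R$ is the inclusion of the last component. The expression may be nonlinear and may contain any number of time derivatives, so Neumann, Robin, oblique and Wentzell conditions are covered.

In class 3 every solution has a Lagrange multiplier, so the usual multiplier construction supplies the lift. To see this, enlarge $m$ if necessary, padding $P$ and $R$ with zeros. At a solution, integration by parts gives $\int\delta\mathbf L(\phi;v)=\int_\Gamma\langle e,\gamma v\rangle$ for all compactly supported $v$, with $e$ smooth. Every compactly supported section on $\Gamma$ is $\gamma v$ for some compactly supported $v$. So $e$ annihilates $(1-RP)w$ for all compactly supported $w$. Thus $e=P^*R^*e$, and $\lambda=-R^*e$ is a multiplier.

## 5. Proof of Theorem 2

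For (a)⇒(b), extend $T$ to the additional fields by multiplication with $\chi$, and apply Theorem 1. Lemma 2 gives (b)⇒(c). For the converse implications we construct a single action that detects localizability.

**The test action.** Make the following choices.

* Let $\mathrm{vol}$ be a time-independent volume form on $M$ that is invariant under $\partial_r$ on the collar. Put $\nu=(\iota_{\partial_r}\mathrm{vol})|_\Gamma$.
* Let $h(r)$ be smooth, equal to $1$ near $0$, positive for $r<\frac12$, and zero for $r\ge\frac12$. Put $Z_\pm=\pm\partial_t+h\partial_r$.
* Let $\rho_\pm(t)$ be smooth, with $\rho_++\rho_-=1$ and $\rho_\pm=0$ for $\pm t\le-1$.

Add unconstrained fields $\xi_\pm$ with values in $E^{m+1}$, and $\beta_\pm$ with values in the dual bundle. Define
$$L_M=\sum_\pm\langle\beta_\pm,Z_\pm\xi_\pm\rangle\,\mathrm{vol},\qquad \ell=\sum_\pm\langle\beta_\pm,\rho_\pm\gamma\phi-\xi_\pm\rangle\,\nu .$$
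This action is quadratic. Its bulk equations are
$$Z_\pm\xi_\pm=0,\qquad \pm\partial_t\beta_\pm+\partial_r(h\beta_\pm)=0 .$$
With $\theta=\sum_\pm\langle\beta_\pm,\delta\xi_\pm\rangle\,\iota_{Z_\pm}\mathrm{vol}$ and $v=\delta\phi$, we have
$$\theta|_\Gamma+\delta\ell=\sum_\pm\Big(\langle\delta\beta_\pm,\rho_\pm\gamma\phi-\xi_\pm\rangle+\rho_\pm\langle\beta_\pm,\gamma v\rangle\Big)\nu.\tag{8}$$

**Some solutions.** Put $s(r)=\int_0^r dr'/h(r')$, so that $s\to\infty$ as $r\uparrow\frac12$. Let $\phi\in\mathcal C$. Let $b=P_\phi^*\mu$, where $\mu$ is any smooth compactly supported section on $\Gamma$ and the adjoint is taken with respect to $\nu$. For $r<\frac12$ and $y\in\partial\Sigma$, define
$$\xi_\pm[\phi]=(\rho_\pm\gamma\phi)(t\mp s(r),y),\qquad \beta_\pm[b]=h(r)^{-1}\,b(t\mp s(r),y).$$
Extend these fields by zero. They are smooth, because on each bounded time interval they vanish near $r=\frac12$.

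They satisfy the bulk equations, and they reduce (8) to $\langle b,\gamma v\rangle\nu$. For $v\in V_\phi$, this form has integral $\int_\Gamma\langle\mu,P_\phi\gamma v\rangle\nu=0$. Hence $(\phi,\xi[\phi],\beta[b])$ is a solution. It has the Lagrange multiplier $-\mu\nu$, so it also has a canonical lift.

Near $\Gamma$ we have $h=1$ and $s=r$. Therefore the jets of $\xi[\phi]$ and $\beta[b]$ along $\Gamma$ are local expressions in $\phi$ and $b$.

**A local primitive.** We claim that either (b) or (c) gives a local form $C$ on $\Gamma$, bilinear in $b$ and $v$, such that
$$\langle b,\gamma v\rangle\,\nu=dC(\phi,b;v)\qquad(\phi\in\mathcal C,\ v\in V_\phi,\ b=P_\phi^*\mu).\tag{9}$$

Under (b), apply Lemma 2 to the solutions above and the variations $(v,0,0)$. This gives (9) with $C$ possibly nonlinear in $b$. Replacing $\mu$ by $\epsilon\mu$ and differentiating at $\epsilon=0$ makes it linear.

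Under (c), take the solutions $u=(0,0,\beta[b])$ and $u'=(v,\xi[v],0)$. Then $\omega(u,u')|_\Gamma=\langle b,\gamma v\rangle\nu$, so $C=c(u,u')$ works.

**Localizability.** Integrating by parts to remove the derivatives from $b$ gives a bilinear local expression $Q_\phi(\chi,v)$ such that
$$\int_\Gamma d\chi\wedge C(\phi,b;v)=\int_\Gamma\langle b,Q_\phi(\chi,v)\rangle\,\nu$$
for all compactly supported $b$. In particular, $Q_\phi(1,v)=0$. For $\phi\in\mathcal C$, $v\in V_\phi$ and $b=P_\phi^*\mu$, equation (9) yields
$$0=\int_\Gamma d(\chi C)=\int_\Gamma\big\langle\mu,\;P_\phi\big(\chi\,\gamma v+Q_\phi(\chi,v)\big)\big\rangle\,\nu .$$
Since $\mu$ is arbitrary, $\hat T=\chi\,\gamma v+Q_\phi(\chi,v)$ satisfies the hypotheses of Lemma 3. This proves (a). ∎

## 6. Proof of Theorem 3

### Part (a)

Let $\chi\in C^\infty(M)$. For each $t$, evaluate $\psi_f$ on the slice $\tau=t+\epsilon\chi(t,\cdot)$ and differentiate at $\epsilon=0$. By the chain rule, the result $\psi'_f(\chi)$ is a local expression on $F$, linear in $\chi$ and in $v$.

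Let $\phi\in\mathcal S_0$ and $v\in V_\phi$. Differentiating (7) with $\tau_0=t-1$ and $\tau_1=t+\epsilon\chi(t,\cdot)$ gives
$$I_t(\chi\,\delta\mathbf L)=\sum_f\int_f\psi'_f(\chi).$$
So the family $\alpha_F=\chi\,\delta L_F-dt\wedge\psi'_f(\chi)$ has total integral zero for every compactly supported $\chi$. Apply Lemma 1 with test section $\chi$, and then put $\chi=1$. We obtain a local family $\Xi(\phi;v)$, linear in $v$, such that
$$\delta L_F-dt\wedge\psi_f'(1)=(\mathbf d\Xi)_F\qquad(\phi\in\mathcal S_0,\ v\in V_\phi).$$

Let $\hat\psi_F$ be the form on $F$ with no $dt$ component whose restriction to $\{t\}\times f$ is $\psi_f$ evaluated at $\tau\equiv t$. Then $d\hat\psi_F=dt\wedge\psi'_f(1)$. The pullback of $\hat\psi_F$ to any smaller face vanishes for reasons of degree, so $(\mathbf d\hat\psi)_F=d\hat\psi_F$.

Hence $\delta\mathbf L=\mathbf d(\Xi+\hat\psi)$, and $\Xi+\hat\psi$ is a covariant potential on $\mathcal S_0$. In the smooth case, Lemma 2 gives (2). ∎

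### Part (b)

Let $\Sigma$ be the unit ball in $\mathbb R^3$, and in this subsection write $r=|\mathbf x|$. Put $\boldsymbol\pi=\dot{\mathbf A}-\nabla A_0$ and $\mathbf H=\operatorname{curl}\mathbf A$. Take
$$L=\tfrac12\big(|\boldsymbol\pi|^2-|\mathbf H|^2\big)\,dt\wedge d^3x,\qquad \ell=0,$$
with boundary conditions
$$A_0=0,\qquad \mathbf x\cdot\mathbf H=0,\qquad \mathbf x\cdot\operatorname{curl}\mathbf H=0\qquad\text{on }\Gamma.\tag{10}$$
On solutions, the normal magnetic field vanishes and the normal electric field is constant in time. This is a version, for potentials, of the DB boundary conditions of Lindell and Sihvola [10].

**Stationarity.** For a variation $(a_0,\mathbf a)$ we may take
$$\theta=\boldsymbol\pi\cdot\mathbf a\;d^3x+dt\wedge\iota_{a_0\boldsymbol\pi+\mathbf a\times\mathbf H}\,d^3x .$$
Let $a$ and $H$ be the pullbacks to $S^2$ of the one-forms dual to $\mathbf a$ and $\mathbf H$. Under (10), we have $\theta|_\Gamma=dt\wedge a\wedge H$, and both $a$ and $H$ are closed on $S^2$. They are therefore exact, so $\int_{S^2}a\wedge H=0$ at every time.

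Thus every Maxwell field obeying (10) satisfies (7) for constant slices, with $\Psi[t]=\int_\Sigma\boldsymbol\pi\cdot\mathbf a$. These fields form $\mathcal S$, and the canonical form $\int_\Sigma\delta\boldsymbol\pi\wedge\delta\mathbf A$ is conserved.

Suppose now that a corner term $c$ exists.

**Two kinds of solutions.** Let $\sigma$ be smooth, equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[\frac14,\infty)$. Then $u'=(0,\nabla\sigma(x_3))$ is a solution with $\boldsymbol\pi=\mathbf H=0$.

Let $\varphi$ be a smooth solution of the scalar wave equation with $\varphi|_\Gamma=0$, and put $\mathbf A=\mathbf x\times\nabla\varphi$. This field is divergence-free, solves the wave equation, and vanishes on $\Gamma$. Hence $\mathbf x\cdot\mathbf H=0$ and $\operatorname{curl}\mathbf H=-\ddot{\mathbf A}=0$ on $\Gamma$. So $u=(0,\mathbf A)$ is a solution.

Put $g=\partial_r\varphi|_\Gamma$. The identity $\mathbf H=\mathbf x\,\Delta\varphi-\nabla(\varphi+r\partial_r\varphi)$ gives $H=-d_{S^2}g$. Therefore
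$$dc(u,u')=\omega(u,u')|_\Gamma=-dt\wedge d\sigma(x_3)\wedge dg.\tag{11}$$

**Prescribing $g$.** Choose $k\in C_c^\infty(\mathbb R)$ with $\int k=1$, and set $g=k(t)\sigma(x_1)$. The wave equation
$$\partial_r^2\varphi=\partial_t^2\varphi-\tfrac2r\,\partial_r\varphi-r^{-2}\Delta_{S^2}\varphi$$
determines recursively a formal solution $\hat\varphi=\sum_j\varphi_j\,(r-1)^j$ with $\varphi_0=0$ and $\varphi_1=g$. Each $\varphi_j$ is a polynomial in $\partial_t^2$ and $\Delta_{S^2}$ applied to $g$. So the formal field $\hat u=(0,\mathbf x\times\nabla\hat\varphi)$ vanishes to all orders at points of $\Gamma$ where $|x_1|>\frac14$ or $t\notin\operatorname{supp}k$.

We claim that (11) holds for $\hat u$. Fix $t_0$. By Borel's lemma, there are smooth Cauchy data on the ball whose Taylor series along $S^2$ are $\hat\varphi(t_0)$ and $\partial_t\hat\varphi(t_0)$. Every power of $\Delta$ applied to these data vanishes on $S^2$, because $\Delta^j\hat\varphi=\partial_t^{2j}\hat\varphi$.

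The data therefore lie in the domain of every power of the Dirichlet Laplacian. By the spectral theorem and elliptic regularity, they evolve into a smooth Dirichlet solution $\varphi$. By the wave equation, the full spacetime jet of $\varphi$ along $\{t_0\}\times S^2$ equals that of $\hat\varphi$. Equation (11) involves only finite jets, so it holds for $\hat u$ at time $t_0$. Since $t_0$ is arbitrary, the claim follows.

**The contradiction.** Let $D$ be the hemisphere $x_2\ge0$. At every point of $\partial D$, either $|x_1|>\frac14$ or $|x_3|>\frac14$. So at each point of $\mathbb R\times\partial D$, one of $\hat u$ and $u'$ vanishes to all orders.

By bilinearity and locality, $c(\hat u,u')$ vanishes on $\mathbb R\times\partial D$ and has compact support in time. By Stokes' theorem, the left side of (11) integrates to $0$ over $\mathbb R\times D$.

On the other hand, $(x_1,x_3)$ are coordinates on the interior of $D$. The right side therefore integrates to
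$$\pm\int k\,dt\iint\sigma'(x_1)\,\sigma'(x_3)\,dx_1\,dx_3=\pm1 .$$
So no corner term exists. By Lemma 2, no covariant potential exists either, and in particular no local $C$ satisfies (2). ∎

## 7. Sharpness and scope

**Theorem 3(a) cannot be extended off shell.** Take a free massless scalar in a ball with Dirichlet conditions and $\ell=(\Box\phi)^2\,\mathrm{vol}_\Gamma$. For admissible variations,
$$\theta|_\Gamma+\delta\ell=2\,\Box\phi\,\Box v\;\mathrm{vol}_\Gamma .$$
This vanishes on shell, so (7) holds for all slices. Now take $\phi=v=(1-|\mathbf x|^2)^2k(t)$ with $0\neq k\in C_c^\infty(\mathbb R)$. The integral over $\Gamma$ is nonzero, so (2) fails at this off-shell field.

**Without localizability, uniqueness can fail as well.** Take $L=\frac12A\wedge dA$ on $\mathbb R\times D^2$, with $\theta=\frac12\delta A\wedge A$ and boundary angle $y$. Impose $A_t=A_y$ on $\Gamma$ and $dA|_\Gamma=0$. The second condition is redundant on solutions but restricts the variations.

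Then $A|_\Gamma=u\,(dt+dy)$, where $u$ is a function of $t+y$, and $\theta|_\Gamma=0$. For every constant $\kappa$, the form $C=\kappa\,u\,d(\delta u)$ is closed on admissible fields and variations, so it satisfies (2). It changes $\Omega_{\rm cov}(A_1,A_2)$ by $\pm2\kappa\oint u_1\,du_2$. For $\kappa\ne0$, this is nonzero on solutions $A_i=d\Lambda_i$ with $\Lambda_1|_\Gamma=\sin(t+y)$ and $\Lambda_2|_\Gamma=\cos(t+y)$. Thus condition (2) alone does not determine the symplectic form.

**Scope.** As in [1], the forms are compared before gauge reduction and may be degenerate. We assume that $\Sigma$ is compact, so asymptotic boundaries are not covered. Theorems 1 and 3(a) allow corners, while the converse in Theorem 2 is proved only for smooth boundaries.
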